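\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cH}{{\cal H}}
\newcommand{\tg}{\tilde g}

\title{Nonextremal black holes in gauged supergravity\\ and Euclidean Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In arXiv:1211.1618 nonextremal black holes were obtained for the stu model of ${\cal N}=2$, $D=4$ Fayet-Iliopoulos gauged supergravity. Their mass can be changed at fixed scalar profile by adding a linear term to one metric function. Here we determine all prepotentials whose axion-free sector admits such a blackening procedure. They are precisely $F=-i\prod_k\det_k^{w_k}$, where the $\det_k$ are determinants of simple Euclidean Jordan algebras of any rank, and the $w_k$ are positive real weights subject only to homogeneity. No form of the scalar profile is assumed in the proof. For each of these models, and each electric-magnetic gauging with a supersymmetric axion-free vacuum, we construct in closed form nonextremal black holes with independent mass and magnetic charges, together with their accelerating generalization. The list contains continuous families of non-symmetric special geometries with any number of vector multiplets, whereas among cubic prepotentials only the symmetric ones survive. We derive the first law and, for electric gaugings, find regular BPS limits and show that the product of the horizon areas is the square of the prepotential evaluated on the charges.
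\end{abstract}

\section{Introduction}

Charged black holes with running scalars in anti-de~Sitter (AdS) space describe strongly coupled field theories at finite temperature and density. Exact solutions are scarce, since the scalar potential destroys the hidden symmetries that generate them in ungauged supergravity. One relies instead on blackening: the scalar profile is kept fixed, and the mass is introduced through a single function in the metric. As Klemm and Vaughan pointed out \cite{KV}, it is not known in general how to do this in AdS.

For the stu model, $F\propto(X^0X^1X^2X^3)^{1/2}$, they found a family with four magnetic charges that unifies the black holes of \cite{DL} with the BPS solutions of \cite{CK}. For a general prepotential with an axion-free sector they treated only the extremal case. The stu model has since been explored very thoroughly. Its static dyonic black holes were given in \cite{CC}, and rotating solutions with four \cite{rot4} and eight \cite{rot8} charges, also with NUT charge or acceleration \cite{rotacc}, have recently appeared. BPS black holes are known for all symmetric very special geometries \cite{Hal}.

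Much less is known for non-symmetric scalar manifolds. The main example is $F\propto(X^0)^w(X^1)^{2-w}$, with a single vector multiplet, for which there are static \cite{Lu,AAGT} and accelerating \cite{LVP,NT} solutions. Static black holes with any number of gauge fields were constructed in \cite{DeL}, in dilaton theories modelled on gauged supergravity. In the ungauged theory, a diagonal or block-diagonal structure of the couplings was identified in \cite{MV,EMV} as a sufficient condition for nonextremal solutions in terms of harmonic functions.

Here we shall find the necessary and sufficient condition. The axion-free sector of a model can be blackened if and only if
\begin{equation}
F(X)=-i\prod_k(\det\nolimits_kX)^{w_k}\,,\qquad w_k>0\,,\qquad\sum_kw_k\,{\rm rk}\,J_k=2\,,\label{F}
\end{equation}
where $X$ takes values in the complexification of a Euclidean Jordan algebra $J=\bigoplus_kJ_k$. For all these models we give the black holes explicitly. For generic weights the scalar manifold is not symmetric, so these solutions are not related by duality to those of the stu model. In the stu model itself we obtain nothing new, and we consider neither rotation nor running axions.

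In section \ref{sec:review} we review the axion-free sector and define blackening. Section \ref{sec:models} contains the solutions of the models \eqref{F} and their physical properties. In section \ref{sec:converse} we turn to an arbitrary prepotential and prove that there are no other models. Some open problems are listed in section \ref{sec:concl}, and the couplings are computed in an appendix.

\section{Review of the axion-free sector}\label{sec:review}

\subsection{Equations of motion for generic models}

We consider $n$ vector multiplets with bosonic Lagrangian
\[
{\cal L}=\tfrac12R-g_{i\bar\jmath}\,\partial_\mu z^i\partial^\mu\bar z^{\bar\jmath}+\tfrac14{\rm Im}\,{\cal N}_{IJ}F^I_{\mu\nu}F^{J\mu\nu}+\tfrac14{\rm Re}\,{\cal N}_{IJ}F^I_{\mu\nu}{*F}^{J\mu\nu}-V\,.
\]
The Fayet-Iliopoulos terms may be electric and magnetic \cite{DG}, and enter only through
\[
V=g^{i\bar\jmath}D_iL\,\overline{D_jL}-3|L|^2\,,\qquad L=e^{{\cal K}/2}(g_IX^I-\tg^IF_I)\,.
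\]
Let $F=-if$, where $f$ is homogeneous of degree two, and real and positive on an open cone of $\mathbb R^{n+1}$. A configuration is called axion-free if $X$ lies in this cone. Define
\[
\cH=-\ln f\,,\qquad G_{IJ}=\partial_I\partial_J\cH\,.
\]
Up to a constant, $\cH$ is twice the logarithmic Hesse potential $\tilde H$ of \cite{KV}. For real $X$, in the gauge $f(X)=1$, the Lagrangian becomes (cf.~the appendix)
\begin{equation}
{\cal L}=\tfrac12R-\tfrac12G_{IJ}\partial_\mu X^I\partial^\mu X^J-\tfrac14G_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-V\,,\label{Lreal}
\end{equation}
so $G$ has to be positive definite. At each point $X$ we introduce the commutative product
\begin{equation}
G(a\circ_Xb,c)=-\tfrac12\,\partial_I\partial_J\partial_K\cH\,a^Ib^Jc^K\,.\label{prod}
\end{equation}
Homogeneity gives $GX=-\nabla\cH$, $X\circ_Xa=a$ and $\circ_{\lambda X}=\lambda^{-1}\circ_X$.

We assume that there is a supersymmetric vacuum at a real point $e$, with $f(e)=1$. Writing $f_I=\partial_If$ etc., the condition $D_iL=0$ says that $g_I+if_{IJ}\tg^J$ is a complex multiple of $f_I=f_{IJ}e^J$. The most general such gauging is therefore
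\begin{equation}
g_I=g\,f_I(e)\,,\qquad\tg^I=\tg\,e^I\,,\qquad V(e)=-3(g^2+\tg^2)\equiv-3/\ell^2\,,\label{FI}
\end{equation}
with two real constants $g,\tg$.

\subsection{Metric ansatz and blackening}\label{sec:def}

Static magnetic solutions are described by a vector $Y(r)$, a function $\Delta(r)$ and a charge vector $p$,
\begin{equation}
\begin{gathered}
ds^2=-\frac\Delta Wdt^2+\frac W\Delta dr^2+Wd\Sigma_\kappa^2\,,\qquad W=f(Y)\,,\\
X=W^{-1/2}Y\,,\qquad F^I=p^I\,{\rm vol}_\Sigma\,,
\end{gathered}\label{static}
\end{equation}
where $d\Sigma^2_\kappa$ has constant curvature $\kappa$. In these variables the one-dimensional Lagrangian of \cite{DG} reads
\[
L_1=\tfrac12\Delta\,G(Y',Y')+\tfrac12\Delta'\,\cH(Y)'+\tfrac12G(p,p)+WV-\kappa\,,
\]
with $G=G(Y)$. Its variation with respect to $Y$ yields
\begin{equation}
\Delta(Y''-Y'\circ_YY')+\Delta'Y'-\tfrac12\Delta''Y+p\circ_Yp=G^{-1}\nabla(WV)\,.\label{eomY}
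\end{equation}
Contracting with $GY$ and using the Hamiltonian constraint, one gets $\Delta''=2\kappa-4WV$. Two solutions with the same $Y(r)$ can thus differ in $\Delta$ only by a linear function of $r$. The simplest example is the Reissner-Nordstr\"om-AdS black hole,
\[
Y=re\,,\qquad\Delta=r^4/\ell^2+\kappa r^2-2mr+q^2\,,\qquad p=qe\,.
\]

We shall say that a model \emph{admits a blackening function} at $e$ if this solution can be deformed as follows. For every small vector $b$ with $f_I(e)b^I=0$ there is a solution \eqref{static} at large $r$, with
\[
Y=re+b+O(1/r)
\]
and $Y/r$ smooth in $1/r$. The same $Y(r)$ remains a solution when $\Delta\to\Delta+\mu r$, for $\mu$ in an interval around zero, provided the charges are readjusted to $p(b,\mu)$. Finally, $p(b,\mu)$ is continuous, and $p(0,0)=qe$ with $q\neq0$.

The $n$ components of $b$ are the scalar charges, and $\mu$ shifts the mass. Nothing is assumed about the subleading terms of $Y$. Our main result is the following.

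\medskip
\emph{A model with gauging \eqref{FI} admits a blackening function at $e$ if and only if $\circ_e$ is a Jordan product and the prepotential is given by \eqref{F}.}
\medskip

\noindent This includes the ungauged case $g=\tg=0$.

\section{The $F(X)=-i\prod_k(\det_kX)^{w_k}$ models}\label{sec:models}

A Euclidean Jordan algebra is a commutative unital real algebra with $a\circ(a^2\circ b)=a^2\circ(a\circ b)$, which has a positive inner product that is associative, $\langle a\circ b,c\rangle=\langle a,b\circ c\rangle$. We need the following facts \cite[chapters II--V]{FK}.
\begin{enumerate}
\item The algebra is power-associative and is a direct sum of simple ideals $J_k$. These are $\mathbb R$, the spin factors, the Hermitian matrices over $\mathbb R,\mathbb C,\mathbb H$, and the Hermitian $3\times3$ matrices over $\mathbb O$.
\item Every associative inner product is of the form $\sum_kw_k{\rm tr}_k(a\circ b)$ with $w_k>0$. Moreover, $d\ln\det_kX={\rm tr}_k(X^{-1}\circ dX)$, and $\det_k$ is an irreducible polynomial.
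\item Every element can be written as $\sum_Ib_Ic_I$, where the $c_I$ form a frame, i.e.~a complete set of $N={\rm rk}\,J$ orthogonal primitive idempotents.
\item The reflections in the Peirce subspaces $\{a:c_I\circ a=a/2\}$ are automorphisms, and their common fixed space is $\bigoplus_I\mathbb Rc_I$.
\end{enumerate}
We take $n+1=\dim J$ and let $e$ be the unit. This is no restriction on the vacuum, since the linear maps that preserve $f$ up to scale act transitively on the cone.

For a symmetric special K\"ahler manifold the square of the Hesse potential is a quartic polynomial \cite{FGK}. On real $X$ the Hesse potential is proportional to $f$. The models \eqref{F} are thus non-symmetric as soon as one of the $2w_k$ is not an integer.

\subsection{Equations of motion}

Fix a frame. The Peirce reflections preserve $F$ and the gauging \eqref{FI}, so it is consistent to keep only the fields along the $c_I$. This leaves the model
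\[
F=-i\prod_IX_I^{w_I}\,,\qquad g_I=gw_I\,,\qquad\tg^I=\tg\,,\qquad\sum_Iw_I=2\,,
\]
where $w_I$ is the weight of the ideal containing $c_I$. Sums over $I$ will be written explicitly from now on.

It is shown in the appendix that the imaginary parts of the $X_I$ are not sourced if $F^I\wedge F^J=0$, which will hold for all our solutions. We may then use \eqref{Lreal}, with $G={\rm diag}(w_I/X_I^2)$ and
\begin{equation}
V=-g^2\Big[\Sigma^2-\tfrac12\sum_Iw_IX_I^2\Big]-\tg^2\Big[\tilde\Sigma^2-\tfrac12\sum_Iw_IX_I^{-2}\Big]\,,\label{V}
\end{equation}
where $\Sigma=\sum_Iw_IX_I$ and $\tilde\Sigma=\sum_Iw_I/X_I$. With $\chi_I=\ln X_I$, subject to $\sum_Iw_I\chi_I=0$, the field equations are
\begin{align}
&\nabla_\mu(X_I^{-2}F^{I\mu\nu})=0\,,\label{Max}\\
&\Box\chi_I+\tfrac12X_I^{-2}(F^I)^2+g^2X_I(2\Sigma-X_I)-\tg^2X_I^{-1}(2\tilde\Sigma-X_I^{-1})=\nu\,,\label{scal}\\
&R_{\mu\nu}=\sum_Iw_I\Big[\partial_\mu\chi_I\partial_\nu\chi_I+X_I^{-2}\big(F^I_{\mu\rho}F^I_\nu{}^\rho-\tfrac14g_{\mu\nu}(F^I)^2\big)\Big]+Vg_{\mu\nu}\,.\label{Ein}
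\end{align}
The function $\nu$ is a Lagrange multiplier, so \eqref{scal} requires only that its left-hand side be independent of $I$.

\subsection{Accelerating black holes}

It costs no extra work to include acceleration. Let
\[
h_I(y)=y+b_I\,,\qquad u=\prod_Ih_I^{w_I}\,,\qquad\lambda=\ln u\,,\qquad s=y-x\,,
\]
in a region where all $h_I(x),h_I(y)$ are positive. Following \cite{LVP}, we make the ansatz
\begin{gather}
ds^2=\frac{u(x)u(y)}{s^2}\left[-\frac{\Delta(y)}{u(y)^2}dt^2+\frac{dy^2}{\Delta(y)}+\frac{dx^2}{\Theta(x)}+\frac{\Theta(x)}{u(x)^2}d\varphi^2\right],\label{C}\\
X_I=\frac{h_I(y)}{h_I(x)}\sqrt{\frac{u(x)}{u(y)}}\,,\qquad F^I=-\frac{p_I}{h_I(x)^2}\,dx\wedge d\varphi\,.\label{Cmatter}
\end{gather}
We shall now show that this is a solution for any polynomial $P$ of degree at most four, if
\begin{equation}
\Delta(y)=\tg^2u(y)^2+P(y)\,,\qquad\Theta(x)=g^2u(x)^2-P(x)\,,\qquad p_I^2=P(-b_I)\,.\label{Csol}
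\end{equation}

The volume density is $\omega=u(x)u(y)/s^4$, and on functions of $x,y$ one has
\[
\omega\,\Box=\partial_y\,s^{-2}\Delta\,\partial_y+\partial_x\,s^{-2}\Theta\,\partial_x\,.
\]
Since $\omega X_I^{-2}F^{Ix\varphi}=-p_I/h_I(y)^2$, the Maxwell equations hold. Moreover,
\[
\tfrac12\,\omega X_I^{-2}(F^I)^2=\frac{p_I^2}{h_I(x)^2h_I(y)^2}\equiv E_I\,.
\]
The scalar equations \eqref{scal} therefore say that
\begin{equation}
\partial_y\frac{\Delta}{s^2h_I(y)}-\partial_x\frac{\Theta}{s^2h_I(x)}+E_I+\omega\Big[g^2X_I(2\Sigma-X_I)-\tg^2X_I^{-1}(2\tilde\Sigma-X_I^{-1})\Big]\label{E1}
\end{equation}
does not depend on $I$.

Write $g_{tt}=-e^{2\alpha}$ and $g_{\varphi\varphi}=e^{2\gamma}$. Then $R^t{}_t=-\Box\alpha$ and $R^\varphi{}_\varphi=-\Box\gamma$. The difference and the sum of the corresponding Einstein equations are $\omega\Box(\alpha-\gamma)=\sum_Iw_IE_I$ and $\Box(\alpha+\gamma)=-2V$, that is,
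\begin{align}
\partial_y\frac{\frac12\Delta'-\lambda'(y)\Delta}{s^2}-\partial_x\frac{\frac12\Theta'-\lambda'(x)\Theta}{s^2}&=\sum_Iw_IE_I\,,\label{E2}\\
\partial_y\Big(\frac{\Delta'}{2s^2}-\frac{2\Delta}{s^3}\Big)+\partial_x\Big(\frac{\Theta'}{2s^2}+\frac{2\Theta}{s^3}\Big)&=-2\omega V\,.\label{E3}
\end{align}

The other components give nothing new. In the $(x,y)$ plane,
\[
R_{ab}=R^{(2)}_{ab}-\nabla_a\nabla_b(\alpha+\gamma)-\partial_a\alpha\,\partial_b\alpha-\partial_a\gamma\,\partial_b\gamma\,,
\]
and the conformal factor $\Omega=u(x)u(y)/s^2$ obeys
\[
\partial_x\ln\Omega=2\partial_x\alpha=\lambda'(x)+2/s\,,\qquad\partial_y\ln\Omega=2\partial_y\gamma=\lambda'(y)-2/s\,.
\]
This yields, for arbitrary $\Delta$ and $\Theta$,
\[
R_{xy}=\frac2{s^2}+2\,\partial_x\alpha\,\partial_y\gamma=\tfrac12\lambda'(x)\lambda'(y)-\sum_I\frac{w_I}{h_I(x)h_I(y)}=\sum_Iw_I\,\partial_x\chi_I\,\partial_y\chi_I\,,
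\]
which is the $xy$ component of \eqref{Ein}. Similarly, using $\sum_Iw_I(\partial_x\chi_I)^2=-\lambda''(x)-\frac12\lambda'(x)^2$, one finds
\[
\Omega\,(R^x{}_x-R^y{}_y)=\Theta\sum_Iw_I(\partial_x\chi_I)^2-s^2\partial_x\frac{\frac12\Theta'-\lambda'(x)\Theta}{s^2}-(x\leftrightarrow y,\ \Theta\leftrightarrow\Delta)\,,
\]
so this combination of \eqref{Ein} is again \eqref{E2}. The remaining off-diagonal components vanish by the reflections of $t$ and $\varphi$. Once all these equations hold, the contracted Bianchi identity reduces to ${\cal E}\,\partial_a(\alpha+\gamma)=0$, where ${\cal E}$ is the $(x,y)$ trace of the difference of the two sides of \eqref{Ein}. Hence ${\cal E}=0$.

We are left with \eqref{E1}--\eqref{E3}. These are linear in $(\Delta,\Theta,p_I^2,g^2,\tg^2)$, so the three contributions to \eqref{Csol} can be checked one at a time.

Take first $\Delta=P(y)$, $\Theta=-P(x)$ and $g=\tg=0$. If $P_4$ is the coefficient of $y^4$, partial fractions in $y$ give
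\begin{align*}
\partial_y\frac{P(y)}{s^2h_I(y)}+\partial_x\frac{P(x)}{s^2h_I(x)}&=P_4-\frac{P(-b_I)}{h_I(x)^2h_I(y)^2}\,,\\
\partial_y\frac{P'(y)}{s^2}+\partial_x\frac{P'(x)}{s^2}&=4P_4\,,\\
\partial_y\Big(\frac{P'(y)}{2s^2}-\frac{2P(y)}{s^3}\Big)&=\partial_x\Big(\frac{P'(x)}{2s^2}+\frac{2P(x)}{s^3}\Big)\,.
\end{align*}
The first identity shows that \eqref{E1} equals $P_4$. The first two, with $\lambda'=\sum_Iw_I/h_I$ and $\sum_Iw_I=2$, give \eqref{E2}. The third is \eqref{E3}.

Take next $\Delta=u(y)^2$, $\Theta=0$, $\tg=1$ and $g=p_I=0$. Then \eqref{E2} is trivial. Put $\rho_I=h_I(x)/h_I(y)$ and $\bar\rho=\sum_Iw_I\rho_I$. From $1/h_I(y)=(1-\rho_I)/s$ one obtains
\begin{align*}
\partial_y\frac{u^2}{s^2h_I}&=\frac{u^2}{s^4}\big[1-2\bar\rho+\rho_I(2\bar\rho-\rho_I)\big]\,,\\
\partial_y\Big(\frac{(u^2)'}{2s^2}-\frac{2u^2}{s^3}\Big)&=\frac{u^2}{s^4}\Big[2\bar\rho^2-\sum_Iw_I\rho_I^2\Big]\,.
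\end{align*}
Because $u(y)^2\rho_I\rho_J/s^4=\omega/(X_IX_J)$, the $I$-dependent terms in \eqref{E1} cancel and \eqref{E3} holds. The contribution proportional to $g^2$ follows from this one by $x\leftrightarrow y$, which inverts the $X_I$. This proves \eqref{Csol}.

The solution keeps its form under a common fractional linear transformation of $x$ and $y$. The $b_I$ and the coefficients of $P$ thus leave $N+2$ parameters, corresponding to mass, acceleration and $N$ charges. In addition one may choose the period of $\varphi$.

\subsection{Nonextremal black holes}\label{sec:static}

Let $\Pi(r)$ be the polynomial part of the expansion of $u(r)^2$ at large $r$. With $S_k=\sum_Iw_Ib_I^k$,
\[
\Pi=r^4+2S_1r^3+(2S_1^2-S_2)r^2+\tfrac23(2S_1^3-3S_1S_2+S_3)r+\Pi(0)\,.
\]
To switch off the acceleration, set $y=r$ and $x=1/(\epsilon\zeta)$, replace $\varphi$ by $\varphi/\epsilon$, and choose
\[
P=g^2\Pi+\kappa r^2+a_1r+a_0-\epsilon k_1r^3-\epsilon^2k_0r^4\,.
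\]
Then $\Theta/x^4=\epsilon^2(k_0+k_1\zeta-\kappa\zeta^2)+O(\epsilon^3)$, and all fields have a smooth limit $\epsilon\to0$. The limit is of the form \eqref{static}, with
\begin{equation}
\begin{gathered}
Y=re+b\,,\qquad W=f(re+b)\,,\qquad\Delta=P+\tg^2W^2\,,\\
P=g^2\Pi+\kappa r^2+a_1r+a_0\,,\qquad p^2=P(-b)\,.
\end{gathered}\label{sol}
\end{equation}
Here $b=\sum_Ib_Ic_I$ and $p=\sum_Ip_Ic_I$. Since the frame was arbitrary, $b$ is any element of $J$. After a shift of $r$ there remain $n+2$ parameters, namely the mass and $n+1$ magnetic charges.

If $a_0=q^2>0$ and $b$ is small, we can take for $p$ the positive square root of $P(-b)$. The replacement $a_1\to a_1+\mu$ then has all the properties required in section \ref{sec:def}. \emph{Every model \eqref{F} therefore admits a blackening function.}

To discuss the thermodynamics, shift $r$ so that the horizon lies at $r=0$. The scalars are regular for $r\ge0$ if all $b_I>0$. In units where Newton's constant is one, and per horizon volume $4\pi$, the entropy and temperature are
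\[
S=\pi W_h\,,\qquad T=\frac{\Delta'(0)}{4\pi W_h}\,,\qquad W_h=\prod_Ib_I^{w_I}\,.
\]
Define
\begin{equation}
M(b,p)=\frac14\Big[\kappa S_1+\sum_Iw_I\frac{p_I^2+\tg^2W_h^2}{b_I}+\frac{g^2}3(2S_1^3-3S_1S_2+S_3)\Big]\,,\label{M}
\end{equation}
which reduces to the usual mass for Reissner-Nordstr\"om-AdS. One has
\begin{equation}
\frac{4b_I}{w_I}\frac{\partial M}{\partial b_I}=\kappa b_I+g^2b_I(b_I^2-2S_1b_I+2S_1^2-S_2)-\frac{p_I^2+\tg^2W_h^2}{b_I}+2\tg^2W_h^2\sum_J\frac{w_J}{b_J}\,.\label{dM}
\end{equation}
Since $P(0)=-\tg^2W_h^2$, the conditions $p_I^2=P(-b_I)$ state exactly that \eqref{dM} equals $\Delta'(0)$ for every $I$. The black holes are thus the critical points of $M$ at fixed entropy and charges, and they obey the first law
\begin{equation}
dM=TdS+\sum_I\frac{w_Ip_I}{2b_I}\,dp_I\,.
\end{equation}

This also shows that the family contains regular black holes with arbitrary charges. Let $\ell$ be finite. For $p=\kappa=0$, the planar Schwarzschild-AdS solution $b_I=\beta$ is a critical point with $T>0$. It is nondegenerate, because a variation at fixed $W_h$ changes \eqref{dM} by $\beta^2\ell^{-2}\delta b_I$. It therefore persists for small $p$ and $\kappa$, and $\Delta''=2\kappa-4WV>0$ ensures that $\Delta>0$ for $r>0$. By the scaling $(b,p,\kappa)\to(\sigma b,\sigma^2p,\sigma^2\kappa)$, \emph{every charge vector $p\in J$ is carried by a nonextremal black hole of any sufficiently large entropy}, for each $\kappa$.

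For $\kappa=1$, choose $k_0+k_1\zeta-\zeta^2$ with two positive roots. These simple roots, as well as the horizon, persist for small $\epsilon$. If all $p_I\ne0$, the charges also stay real. Then \eqref{C} describes a slowly accelerating black hole, regular outside the horizon apart from conical singularities on the axis.

Finally we consider the product of the horizon areas, for an electric gauging $\tg=0$. In this case $\Delta=P=g^2\prod_{i=1}^4(r-r_i)$, so $\prod_i(r_i+b_I)=p_I^2/g^2$. The modulus $|W|=\prod_I|r+b_I|^{w_I}$ is single-valued also at complex roots, and we obtain
\begin{equation}
\prod_{i=1}^4|A(r_i)|=({\rm Vol}\,\Sigma)^4\,\ell^4\prod_I|p_I|^{2w_I}=({\rm Vol}\,\Sigma)^4\,\ell^4\,|F(p)|^2\,.
\end{equation}
The product is independent of the mass, as in \cite{CGP}. The appearance of the squared prepotential was noticed in \cite{TV,KV} for the $t^3$ and stu models, and is now seen to hold for the whole class \eqref{F}.

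\subsection{First-order equations and BPS limit}

Take $\tg=0$, $g>0$, and shift $r$ so that $S_1=0$. We can choose $a_0,a_1$ such that
\[
\Delta=(gr^2+c)^2\,,\qquad2gc=\kappa-g^2S_2\,,\qquad p_I=\varepsilon_I(gb_I^2+c)\,,
\]
with arbitrary signs $\varepsilon_I$. The functions $q_I=(r+b_I)/(gr^2+c)$ then satisfy
\[
q_I'=\frac{\varepsilon_Ip_I}\Delta-gq_I^2\,,\qquad\frac{\Delta'}{2\Delta}=g\sum_Iw_Iq_I\,,\qquad g\sum_Iw_I\varepsilon_Ip_I=\kappa\,.
\]
Up to normalizations, these are the flow equations and the charge quantization condition of \cite[section 5]{KV}, with field rotation matrix ${\rm diag}(\varepsilon_I)$. It was shown there that for equal signs they are the BPS conditions of \cite{CK}.

There is a regular extremal horizon at $r_h^2=(S_2-\kappa/g^2)/2$ if $r_h>-\min_Ib_I$. Suppose that some weight, say $w_0$, is less than one, which is automatic for $N\geq3$. Set $b_0=(2-w_0)\beta/w_0$ and $b_I=-\beta$ otherwise. Then $S_2=2(2-w_0)\beta^2/w_0>2\beta^2$, and the condition holds for large $\beta$ and any $\kappa$. All these models thus have open families of BPS black holes, including spherical ones.

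\subsection{Recovering known solutions}

For $J=\mathbb R^4$ and $w_I=1/2$ one has $\Pi=W^2$. Then $\Delta$ is a quartic polynomial that depends on the gauging only through $\ell$, and \eqref{sol} is the solution of \cite{KV}, with $b_I=4g_I\beta_{I+4}$ in their notation. For $J=\mathbb R^2$, \eqref{sol} gives the magnetic family of \cite{AAGT}. In the same case, \eqref{Csol} reduces to the C-metric of \cite{NT} for $\tg=0$, and to the magnetic version of that of \cite{LVP} for $g=0$.

The static subfamily with $g=0$ is of the Duff-Liu type studied in \cite{Lu,DeL}, and we do not claim it as a new metric. It does not contain the quartic branch $\tg=0$, on which the above BPS black holes lie, unless $W^2$ is a polynomial.

\section{Blackening for arbitrary prepotential}\label{sec:converse}

We now let $f$ be arbitrary, and suppose that the model admits a blackening function at $e$. We write $a\circ b$ for $a\circ_eb$, and put $b^2=b\circ b$, $b^{k+1}=b\circ b^k$. By \eqref{prod}, the positive inner product $\langle\ ,\ \rangle=G(e)$ is associative.

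\subsection{A constraint on the couplings}

Subtract \eqref{eomY} at $\mu=0$ from the same equation at $\mu\neq0$. The potential drops out, and with $p_\mu=p(b,\mu)$ we get
\[
\mu\big[r(Y''-Y'\circ_YY')+Y'\big]+p_\mu\circ_Yp_\mu-p_0\circ_Yp_0=0\,.
\]
Put $\tau=1/r$ and $v=\tau Y=e+\tau b+\dots$. Then $Y'=v-\tau\dot v$, $Y''=\tau^3\ddot v$ and $\circ_Y=\tau\circ_v$. Since $v$ is the unit of $\circ_v$, the equation becomes
\begin{equation}
\mu\big[\tau\ddot v+\dot v-\tau\,\dot v\circ_v\dot v\big]+p_\mu\circ_vp_\mu-p_0\circ_vp_0=0\,.\label{diff}
\end{equation}
At $\tau=0$ this is $p_\mu^2=p_0^2-\mu b$. The map $p\mapsto p^2$ has differential $2q\,{\rm Id}$ at $qe$, so it has an analytic local inverse. Hence $p_\mu=(p_0^2-\mu b)^{1/2}$ is analytic in $\mu$, for small $b$ and $\mu$.

Now replace $b$ by $\epsilon b$ and let $\epsilon\to0$, so that $p_0\to qe$. From
\[
(q^2e-\eta b)^{1/2}=qe-\frac{\eta}{2q}\,b-\frac{\eta^2}{8q^3}\,b^2+O(\eta^3)
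\]
we read off that, at $\mu=0$,
\begin{equation}
p^{(1)}\equiv\epsilon^{-1}\partial_\mu p\to-\frac b{2q}\,,\qquad p^{(2)}\equiv\epsilon^{-2}\partial^2_\mu p\to-\frac{b^2}{4q^3}\,.\label{lim}
\end{equation}
Use $\sigma=\epsilon\tau$ as the independent variable, a dot now denoting $d/d\sigma$. The first two derivatives of \eqref{diff} with respect to $\mu$ are
\begin{align}
\sigma\ddot v+\dot v-\sigma\,\dot v\circ_v\dot v&=-2p_0\circ_vp^{(1)}\,,\label{first}\\
p^{(1)}\circ_vp^{(1)}+p_0\circ_vp^{(2)}&=0\,.\label{second}
\end{align}

Let $v_k$ be the Taylor coefficients of $v(\sigma)$, with $v_0=e$. At order $\sigma^k$, \eqref{first} expresses $(k+1)^2v_{k+1}$ as a polynomial in $v_1,\dots,v_k$, $p_0$ and $p^{(1)}$. Each $v_k$ therefore has a limit as $\epsilon\to0$. The limits form the unique power series with $v_0=e$ that solves
\[
\sigma\ddot v+\dot v-\sigma\,\dot v\circ_v\dot v=e\circ_vb\,.
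\]
This series is $v=e+\sigma b$, for which the equation reads $b=v\circ_vb$. Taking the limit of \eqref{second} order by order, and using \eqref{lim}, we arrive at
\begin{equation}
b\circ_vb=e\circ_vb^2\qquad\text{for }v=e+\sigma b\,.\label{key}
\end{equation}
As $f$ is analytic, this holds for all small $\sigma$.

So far $b$ was restricted to a hyperplane transverse to $e$. Under a shift of $b$ by a multiple of $e$, however, the expression $b\circ_vb-e\circ_vb^2$ at fixed $v$ is unchanged, and so are the rays through the points $e+\sigma b$. Thus \eqref{key} holds for every $b\in\mathbb R^{n+1}$.

\subsection{The Jordan identity}

Let $j(X)$ be the gradient of $\ln f$ with respect to $\langle\ ,\ \rangle$, and expand
\[
j(e+b)=\sum_{k\ge0}(-1)^k\pi_k(b)\,,
\]
with $\pi_k$ homogeneous of degree $k$. By definition $\pi_0=e$ and $\pi_1=b$. Equation \eqref{key} is equivalent to
\[
D^2j(v)[b,b]=D^2j(v)[e,b^2]\,.
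\]
The left-hand side is $\partial_\sigma^2j(e+\sigma b)$. On the right we write $e=v-\sigma b$ and use that $Dj$ is homogeneous of degree $-2$, which gives $-(2+\sigma\partial_\sigma)Dj(e+\sigma b)[b^2]$. Comparing powers of $\sigma$ yields the recursion
\begin{equation}
k\,\pi_{k+1}(b)=D\pi_k(b)[b^2]\,,\qquad k\geq1\,.\label{rec}
\end{equation}
Its first steps are
\[
\pi_2=b^2\,,\qquad\pi_3=b^3\,,\qquad\pi_4=\tfrac13\big(b^2\circ b^2+2b^4\big)\,.
\]

On the other hand, $\pi_4$ is the gradient of a quintic polynomial. By Euler's theorem this polynomial is $\frac15\langle\pi_4,b\rangle=\frac15\langle b^2,b^3\rangle$, so that
\[
\pi_4=\tfrac15\nabla\langle b^2,b^3\rangle=\tfrac15\big(b^2\circ b^2+4b^4\big)\,.
\]
The two expressions agree only if
\begin{equation}
b^2\circ b^2=b^4\,.\label{pa}
\end{equation}

The passage from here to the Jordan identity is classical \cite{JNW}, and takes only a few lines. If $L_a$ denotes multiplication by $a$, the derivative of \eqref{pa} is
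\[
4L_{b^2}L_b=L_{b^3}+L_bL_{b^2}+2L_b^3\,.
\]
All $L_a$ are symmetric operators, so the antisymmetric part of this relation is $5[L_{b^2},L_b]=0$. This is the Jordan identity, and $(\mathbb R^{n+1},\circ)$ is a Euclidean Jordan algebra.

By power-associativity, \eqref{rec} now gives $\pi_k=b^k$ for all $k$, i.e.~$j(X)=X^{-1}$. The inner product is $\sum_kw_k{\rm tr}_k(a\circ b)$ with $w_k>0$, whence
\[
d\ln f=\langle X^{-1},dX\rangle=\sum_kw_k\,d\ln\det\nolimits_kX\,.
\]
With $f(e)=1$ and homogeneity of degree two, this is \eqref{F}. The proof of the statement in section \ref{sec:def} is complete.

The functions $\cH=-\sum_kw_k\ln\det_k$ are familiar from convex analysis, where they were characterized as self-scaled barriers \cite{HG} and as Hessian potentials with parallel third derivative \cite{Hil}. The algebra \eqref{prod} is a standard tool in that subject. The condition \eqref{key} is a priori weaker than parallelism, since it involves only the lines through the single point $e$.

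\subsection{Cubic prepotentials}

Consider $F=-d(X^1,\dots,X^n)/X^0$ with a real cubic polynomial $d$, as in Calabi-Yau compactifications at large volume. After a Legendre transformation in $X^0$, the locus of vanishing axions takes the form used above, with $f\propto(X^0d)^{1/2}$.

If this model admits a blackening function, then $X^0d\propto\prod_k\det_k^{2w_k}$. Since the $\det_k$ are distinct irreducible polynomials, the $2w_k$ are integers and $X^0$ is one of the factors. In suitable coordinates $d$ is therefore $(X^1)^3$, or $(X^1)^2X^2$, or a linear form times an independent Lorentzian quadratic form, or the determinant of a Hermitian $3\times3$ matrix over $\mathbb R,\mathbb C,\mathbb H,\mathbb O$. These are the symmetric models of \cite{GST}. \emph{A cubic model thus admits a blackening function if and only if its special K\"ahler manifold is symmetric.}

\section{Conclusions and final remarks}\label{sec:concl}

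We have classified the prepotentials whose axion-free black holes can be blackened, and constructed the resulting nonextremal solutions, static and accelerating, for every gauging with a supersymmetric axion-free vacuum. The stu black holes of \cite{KV} are the case $J=\mathbb R^4$ with equal weights. What makes the construction work is a Jordan structure on the real locus, and this exists in many models with a non-symmetric scalar manifold.

The converse concerns families with a fixed profile and arbitrary scalar charges. It does not exclude exact solutions of other models with restricted charges, or with a mass-dependent profile.

Several problems remain open:
\begin{enumerate}
\item Do the rotating dyonic solutions of \cite{rot4,rot8,rotacc} have counterparts for generic weights? These would have running axions, and would probe the geometry away from the real locus.
\item For $\tg=0$ and $P$ a perfect square, $\Theta$ in \eqref{Csol} factorizes. We have not studied Killing spinors in the accelerating case, and it would be interesting to see whether this gives supersymmetric spindles.
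\item The function \eqref{M} was fixed by the first law. Its derivation from holographic renormalization requires an analysis of the mixed boundary conditions obeyed by the scalars, as was done for one vector multiplet in \cite{AAGT}.
\end{enumerate}

\appendix
\section{Couplings near the real locus}

For $F=-if$ one has $e^{-{\cal K}}=h_{IJ}X^I\bar X^J$ with $h_{IJ}=2\,{\rm Re}f_{IJ}$. At the point $X+i\xi$, with $X,\xi$ real, this is $4f+2f_{IJ}\xi^I\xi^J+O(\xi^4)$. At $\xi=0$ we thus find
\[
\partial_I\partial_{\bar J}{\cal K}=\tfrac12G_{IJ}-\tfrac14\cH_I\cH_J\,,\qquad{\cal N}_{IJ}=i\Big(f_{IJ}-\frac{f_If_J}f\Big)=-ifG_{IJ}\,,
\]
where $\cH_I=\partial_I\cH$. This gives \eqref{Lreal}. Under $\xi\to-\xi$ the scalar kinetic term and ${\rm Im}\,{\cal N}$ are even, while ${\rm Re}\,{\cal N}$ is odd. If $F^I\wedge F^J=0$, a source for $\xi$ can therefore come only from the potential.

Let $U=g_IX^I+i\tg^If_I$, so that $L=e^{{\cal K}/2}U$. Decomposing the inverse matrix $h^{IJ}$ along $X$ and its orthogonal complement, one gets
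\[
V=-h^{IJ}\partial_IU\,\overline{\partial_JU}-2e^{\cal K}|U|^2\,.
\]
We expand this about a real point with $f=1$. With $f^{IJ}$ the inverse of $f_{IJ}$, the result is $V=V_0+V_1+O(\xi^2)$, where
\begin{align*}
V_0&=-\tfrac12\big[f^{IJ}g_Ig_J+(g_IX^I)^2+f_{IJ}\tg^I\tg^J+(f_I\tg^I)^2\big]\,,\\
V_1&=f_{IJK}\,\xi^I\tg^Jf^{KL}g_L+(g_KX^K)f_{IJ}\tg^I\xi^J-(g_I\xi^I)(f_J\tg^J)\,.
\end{align*}
For $f=\prod_IX_I^{w_I}$ we have, with no sum on $I$,
\[
f_I=\frac{w_I}{X_I}\,,\qquad f_{IJ}=f_If_J-\delta_{IJ}\frac{w_I}{X_I^2}\,,\qquad f^{IJ}=X_IX_J-\delta_{IJ}\frac{X_I^2}{w_I}\,.
\]
Inserting $g_I=gw_I$ and $\tg^I=\tg$ into $V_0$ gives \eqref{V}. With $\xi_{(k)}=\sum_Iw_I\xi^IX_I^{-k}$, the three terms of $V_1$ are $g\tg$ times
\[
\tilde\Sigma\,\xi_{(0)}-\Sigma\tilde\Sigma\,\xi_{(1)}+\Sigma\,\xi_{(2)}\,,\qquad\Sigma\tilde\Sigma\,\xi_{(1)}-\Sigma\,\xi_{(2)}\,,\qquad-\tilde\Sigma\,\xi_{(0)}\,,
\]
respectively, and their sum vanishes. The axion-free truncation is thus consistent for all $g$ and $\tg$. For one vector multiplet this was shown in \cite{AAGT}.

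\end{document}
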